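\documentclass[11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dfl}{\mathsf{D}_{\mathsf{fl}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
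\newcommand{\silt}{\operatorname{\mathsf{silt}}}
\newcommand{\xto}{\xrightarrow}

\title[Silting objects and $t$-structures via Loewy length]{The correspondence between silting objects and $t$-structures via Loewy length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fushimi's bijection between basic silting objects of $\C$ and algebraic $t$-structures on $\D$, where $(\C,\D)$ is an ST-pair. The key observation is that the Loewy length is bounded on every length heart of $\D$. The required silting object is then obtained from finitely many approximations. The proof uses no dg enhancement, Koszul duality or homotopy colimit, and so it also applies when the ambient triangulated category is not algebraic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Silting objects were introduced by Keller and Vossieck \cite{KV88} to classify the bounded $t$-structures on the derived category of a Dynkin quiver. In more general settings, they classify the \emph{algebraic} $t$-structures, that is, the bounded ones whose heart is a length category. Koenig and Yang \cite{KY14} proved this for finite-dimensional algebras, using a homotopy colimit construction of Rickard \cite{R02}. Keller and Nicol\'as treated homologically smooth non-positive dg algebras with finite-dimensional $H^0$ (see the account in \cite{AMY19}). Su and Yang \cite{SY19} and Zhang \cite{Z23} treated proper non-positive dg algebras by Koszul duality.

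Adachi, Mizuno and Yang \cite{AMY19} unified these settings by the notion of an ST-pair $(\C,\D)$, and constructed an injective map from basic silting objects of $\C$ to algebraic $t$-structures on $\D$. Fushimi \cite{F23} proved that this map is surjective whenever the ambient triangulated category is algebraic. The purpose of this paper is to give an elementary proof of Fushimi's theorem, which does not need that assumption.

\begin{main}[Theorem \ref{thm:ST}]\label{main:A}
For an ST-pair $(\C,\D)$ inside a triangulated category $\T$, the following sets are in bijection:
\begin{itemize}
\item[(1)] basic silting objects of $\C$, up to isomorphism;
\item[(2)] bounded co-$t$-structures on $\C$;
\item[(3)] simple-minded collections of $\D$, up to isomorphism;
\item[(4)] algebraic $t$-structures on $\D$.
\end{itemize}
\end{main}

As in \cite{F23}, the statement for dg algebras follows at once.

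\begin{main}[Corollary \ref{cor:dg}]\label{main:B}
The bijections of Theorem \ref{main:A} hold for $\C=\per A$ and $\D=\Dfl(A)$, where $A$ is any locally finite non-positive dg algebra over a commutative artinian ring.
\end{main}

The difficulty is to construct a silting object from an algebraic $t$-structure. In \cite{F23}, one passes to a Koszul dual positive dg algebra, proves by homotopy colimits that the duality functor is fully faithful on $\C$, and then applies derived Morita theory and the theory of simple dg modules of Keller and Nicol\'as \cite{KN13}. This method is developed further in \cite{F24,F26}. Hu and Liu \cite{HL26} obtain a version of the correspondence inside a compactly generated category, under a strong generation hypothesis.

Our construction stays inside $\T$. Let $\HH$ be the heart of an algebraic $t$-structure $(\D^{\le0},\D^{\ge0})$, and let $M$ be the silting object that comes with the ST-pair.
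\begin{itemize}
\item[(a)] The Loewy length of the zeroth cohomology is subadditive on triangles. Comparing $\HH$ with the heart of $M$, we find that the Loewy length is bounded on $\HH$. Hence $\HH=\add L*\cdots*\add L$, where $L$ is the sum of the simple objects of $\HH$.
\item[(b)] The left orthogonal $\U$ of $\D^{\ge1}$ in $\T$ is a finite $*$-product of a shifted aisle of $M$ and of shifts of $\HH$. By (a), it is covariantly finite.
\item[(c)] By Wakamatsu's lemma, $\U\cap\C$ is one half of a bounded co-$t$-structure on $\C$. Its co-heart gives the silting object.
\end{itemize}

The earlier work closest to this approach is that of Coelho Sim\~oes, Pauksztello and Ploog \cite[Section 2]{CPP22}, who relate approximation properties of a heart to the existence of an adjacent co-$t$-structure. Bounded Loewy length is familiar from Gabriel's characterization of module categories among length categories (see \cite{KrV17}). For dg algebras, the bound in (a) and the functorial finiteness of $\HH$ are known as \emph{consequences} of the correspondence \cite{F23,F24}. Our contribution is to prove the bound directly and to deduce the correspondence from it.

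\medskip
\noindent{\bf Organization.}

Section \ref{sec:pre} contains background material. We quote the classical bijections (1)$\leftrightarrow$(2) and (3)$\leftrightarrow$(4), each of which concerns only one of $\C$ and $\D$. We prove everything that we need about approximations and ST-pairs, in part because \cite{AMY19} works over a field. Steps (a)--(c) are carried out in Section \ref{sec:ST}.

\medskip
\noindent{\bf Conventions and notation.}

All categories are linear over a commutative artinian ring $R$, and \emph{Hom-finite} means that all morphism modules have finite length over $R$. Subcategories are full and closed under isomorphisms. The shift functor is $\Sigma$. For subcategories $\X$ and $\Y$ of a triangulated category, $\X*\Y$ consists of the objects $Z$ admitting a triangle $X\to Z\to Y\to\Sigma X$ with $X\in\X$ and $Y\in\Y$. We often omit the last arrow of a triangle. The operation $*$ is associative, and $\X^{*r}$ denotes the $r$-fold product. We write ${}^\perp\X$ and $\X^\perp$ for the left and right Hom-orthogonals of $\X$. The subcategory $\add X$ consists of the summands of finite sums of copies of $X$, and $\thick X$ is the thick subcategory generated by $X$.

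\section{Preliminaries}\label{sec:pre}

\subsection{Silting objects and simple-minded collections}

Let $\E$ be a thick subcategory of a triangulated category $\T$. For $N\in\T$ and $n\in\ZZ$, set
\begin{align*}
\E_N^{\le n}&:=\{X\in\E\mid\Hom(N,\Sigma^iX)=0\text{ for all }i>n\},\\
\E_N^{\ge n}&:=\{X\in\E\mid\Hom(N,\Sigma^iX)=0\text{ for all }i<n\}.
\end{align*}

\begin{dfn}
An object $N\in\E$ is \emph{silting} if $\Hom(N,\Sigma^{>0}N)=0$ and $\thick N=\E$. When $\E$ is Krull--Schmidt, $\silt\E$ denotes the set of basic silting objects up to isomorphism.

A set $\mathcal S$ of objects of $\E$ is a \emph{simple-minded collection} if it generates $\E$ as a thick subcategory, $\Hom(\mathcal S,\Sigma^{<0}\mathcal S)=0$, each member has a division ring of endomorphisms, and all morphisms between distinct members vanish.
\end{dfn}

\begin{dfn}
Consider pairs $(\E^{\le0},\E^{\ge0})$ and $(\E_{\ge0},\E_{\le0})$ of additive subcategories closed under summands. Put $\E^{\le n}:=\Sigma^{-n}\E^{\le0}$, and likewise for the other three.
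\begin{itemize}
\item[(1)] The first pair is a \emph{$t$-structure} if $\E^{\le-1}\subseteq\E^{\le0}$, $\E^{\ge1}\subseteq\E^{\ge0}$, $\Hom(\E^{\le0},\E^{\ge1})=0$ and $\E=\E^{\le0}*\E^{\ge1}$.
\item[(2)] The second pair is a \emph{co-$t$-structure} if $\E_{\le-1}\subseteq\E_{\le0}$, $\E_{\ge1}\subseteq\E_{\ge0}$, $\Hom(\E_{\ge1},\E_{\le0})=0$ and $\E=\E_{\ge1}*\E_{\le0}$.
\end{itemize}
Such a pair is \emph{bounded} if the shifts of each of its halves exhaust $\E$. A $t$-structure is \emph{algebraic} if it is bounded and its heart $\E^{\le0}\cap\E^{\ge0}$ is a length category.
\end{dfn}

In both cases, either half determines the other by orthogonality. A $t$-structure with heart $\HH$ has a cohomological functor $H^0\colon\E\to\HH$, and $\E^{\ge a}\cap\E^{\le b}=\Sigma^{-a}\HH*\cdots*\Sigma^{-b}\HH$ for $a\le b$; see \cite{BBD82}.

\begin{prop}[{\cite[Propositions 2.20 and 2.23]{AI12}, \cite[Section 5]{MSSS13}}]\label{prop:cot}
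Suppose that $\E$ is Krull--Schmidt and has a silting object. There is a bijection from $\silt\E$ to the set of bounded co-$t$-structures on $\E$, which sends $N$ to the co-$t$-structure with $\E_{\le0}=\E_N^{\le0}$.
\end{prop}

\begin{prop}[{\cite[Remarque 1.3.14]{BBD82}, \cite{Al09}}]\label{prop:smc}
Taking the simple objects of the heart gives a bijection from algebraic $t$-structures on $\E$ to simple-minded collections of $\E$ up to isomorphism.
\end{prop}

\subsection{Approximations}

A \emph{left $\X$-approximation} of an object $T$ is a morphism $T\to X$ with $X\in\X$ through which every morphism from $T$ to an object of $\X$ factors. The subcategory $\X$ is \emph{covariantly finite} if every object has one. Right approximations and \emph{contravariantly finite} subcategories are dual. If $\Hom(T,X)$ is finitely generated over $R$, then generators give a left $(\add X)$-approximation $T\to X^{\oplus n}$, and dually.

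We use the following two standard lemmas, as well as their duals. The first is Chen's triangulated version of a theorem of Gentle and Todorov.

\begin{lem}[\cite{Ch09}]\label{lem:star}
If $\X$ and $\Y$ are covariantly finite in $\T$, then so is $\X*\Y$.
\end{lem}

\begin{proof}
Given $T$, choose triangles $T_1\xto{u}T\to Y$ and $T_2\xto{v}T_1\to X$ whose second maps are a left $\Y$-approximation and a left $\X$-approximation. By the octahedral axiom, the cone $Z$ of $uv$ lies in $\X*\Y$. Let $g\colon T\to Z'$ be a morphism, where $X'\to Z'\to Y'$ is a triangle with $X'\in\X$ and $Y'\in\Y$. The composite of $gu$ with $Z'\to Y'$ vanishes, so $gu$ factors through $X'$. Hence $guv=0$, and $g$ factors through $T\to Z$.
\end{proof}

\begin{lem}[{Wakamatsu's lemma, \cite[Proposition 2.3]{IY08}, \cite[Lemma 2.1]{J09}}]\label{lem:wak}
Let $\E$ be a Hom-finite Krull--Schmidt triangulated category, and let $\X$ be a covariantly finite subcategory closed under extensions and summands. Then $\E=({}^\perp\X)*\X$.
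\end{lem}

\begin{proof}
Given $T\in\E$, take a triangle $\Sigma^{-1}X\xto{w}T'\xto{u}T\xto{f}X$ in which $f$ is a left minimal $\X$-approximation. We show that every $g\colon T'\to X'$ with $X'\in\X$ vanishes. Form a triangle $\Sigma^{-1}X\xto{gw}X'\to Z\xto{p}X$, so that $Z\in\X$. Comparing the two triangles gives $h\colon T\to Z$ with $ph=f$. Write $h=sf$. By minimality $ps$ is invertible, so $p$ splits and $gw=0$. Thus $g=g'u$ for some $g'\colon T\to X'$. As $g'$ factors through $f$, we get $g=0$.
\end{proof}

\subsection{ST-pairs}

The results of this subsection are essentially those of \cite[Sections 4 and 5]{AMY19}.

\begin{dfn}[{\cite[Definition 4.3]{AMY19}}]
Let $\T$ be an idempotent complete triangulated category. Two thick subcategories $\C$ and $\D$ form an \emph{ST-pair} inside $\T$ if $\C$ has a silting object $M$ with the following properties:
\begin{itemize}
\item[(ST1)] $\Hom(M,T)$ has finite length for all $T\in\T$;
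\item[(ST2)] $(\T_M^{\le0},\T_M^{\ge0})$ is a $t$-structure on $\T$;
\item[(ST3)] $\T=\bigcup_n\T_M^{\le n}$ and $\D=\bigcup_n\T_M^{\ge n}$.
\end{itemize}
\end{dfn}

\begin{eg}\label{eg:dg}
Let $A$ be a \emph{locally finite non-positive} dg $R$-algebra, meaning that $H^i(A)$ has finite length for all $i$ and vanishes for $i>0$. Let $\T$ be the thick subcategory of $\D(A)$ of dg modules whose cohomology is bounded above and of finite length in each degree. The standard $t$-structure of $\D(A)$ restricts to $\T$, and $\Hom(A,\Sigma^iX)=H^i(X)$. Hence $(\per A,\Dfl(A))$ is an ST-pair inside $\T$, with $M=A$. Here $\per A=\thick A$, and $\Dfl(A)$ consists of the dg modules whose total cohomology has finite length.
\end{eg}

From now on we fix $\T$, $\C$, $\D$ and $M$ as in the definition. We write $\sigma^{\le n}$ and $\sigma^{\ge n}$ for the truncation functors given by (ST2). By (ST3), $\sigma^{\ge n}$ takes values in $\D$.

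\begin{lem}\label{lem:basic}
Let $N$ be any silting object of $\C$.
\begin{itemize}
\item[(1)] Let $X\in\C$. Then $\Hom(X,Y)$ has finite length for all $Y\in\T$, and we have $\Hom(X,\T_N^{\le-n})=0=\Hom(X,\T_N^{\ge n})$ for $n\gg0$.
\item[(2)] $\T_N^{\le0}=\add N*\add\Sigma N*\cdots*\add\Sigma^{n-1}N*\T_N^{\le-n}$ for all $n\ge1$.
\item[(3)] For $Y\in\T$ and $n\in\ZZ$, there is a triangle $Y'\to Y\to Y''$ such that $Y'\in\C$ and the second map is a left $\T_M^{\le n}$-approximation.
\item[(4)] $\Hom(Y,Z)$ has finite length for all $Y\in\T$ and $Z\in\D$.
\end{itemize}
In particular, $\C$ and $\D$ are Hom-finite and Krull--Schmidt.
\end{lem}

\begin{proof}
(1) Each of the two conditions on $X$ defines a thick subcategory. The first contains $M$ and the second contains $N$.

(2) The inclusion $\supseteq$ is clear. By the long exact sequence for $\Hom(N,-)$, the cone of a right $(\add N)$-approximation of an object of $\T_N^{\le0}$ lies in $\T_N^{\le-1}$. Now iterate.

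(3) By (ST3) and a shift of (2), we have $Y\in(\add\Sigma^{-m}M*\cdots*\add\Sigma^{-n-1}M)*\T_M^{\le n}$ for some $m>n$. The product in parentheses is contained in $\C\cap{}^\perp(\T_M^{\le n})$.

(4) Choose $n$ with $Z\in\T_M^{\ge n+1}$. With $Y'$ as in (3), $\Hom(Y,Z)$ embeds in $\Hom(Y',Z)$.
\end{proof}

Call a subcategory of $\T$ \emph{large} if it is closed under extensions and contains $\T_M^{\le-n}$ for some $n$. By Lemma \ref{lem:basic}(1), $\T_N^{\le0}$ is large for every silting object $N$ of $\C$. Large subcategories let us pass between $\C$ and $\D$.

\begin{lem}\label{lem:large}
Let $\U$ be a large subcategory of $\T$.
\begin{itemize}
\item[(1)] Among large subcategories, $\U$ is determined by $\U\cap\C$, and also by $\U\cap\D$.
\item[(2)] If $X\in\C$ has a left $\U$-approximation, then it has one with target in $\U\cap\C$. If $Z\in\D$ has a right $\U$-approximation, then it has one with source in $\U\cap\D$.
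\end{itemize}
\end{lem}

\begin{proof}
Let $Y\in\T$, and take any $n$ with $\T_M^{\le1-n}\subseteq\U$. We have triangles
\[
Y'\to Y\to Y''\qquad\text{and}\qquad\sigma^{\le-n}Y\to Y\to\sigma^{\ge1-n}Y
\]
with $Y'\in\C$ and $Y''\in\T_M^{\le-n}$. The objects $Y''$, $\Sigma^{-1}Y''$, $\sigma^{\le-n}Y$ and $\Sigma\sigma^{\le-n}Y$ lie in $\U$. Therefore
\[
Y'\in\U\cap\C\iff Y\in\U\iff\sigma^{\ge1-n}Y\in\U\cap\D,
\]
which proves (1). For $n\gg0$ we have $\Hom(X,Y'')=0=\Hom(\sigma^{\le-n}Y,Z)$. Then an approximation $X\to Y$ factors through $Y'$, and an approximation $Y\to Z$ factors through $\sigma^{\ge1-n}Y$. This proves (2).
\end{proof}

\begin{prop}[\cite{AMY19}]\label{prop:inj}
The assignment $N\mapsto(\D_N^{\le0},\D_N^{\ge0})$ is an injective map from $\silt\C$ to the set of algebraic $t$-structures on $\D$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:basic}(1), for every $a\gg0$ there is $n\ge1$ with $\T_N^{\le-n}\subseteq\T_M^{\le-a}\subseteq\T_N^{\le0}$. Lemma \ref{lem:basic}(2) then gives
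\begin{equation}\label{eq:N}
\T_N^{\le0}=\add N*\cdots*\add\Sigma^{n-1}N*\T_M^{\le-a}.
\end{equation}
Each factor is contravariantly finite in $\T$, the last one by (ST2). By Lemmas \ref{lem:star} and \ref{lem:large}(2), every $Z\in\D$ has a right $\T_N^{\le0}$-approximation with source in $\D_N^{\le0}$. By Lemma \ref{lem:wak}, there is thus a $t$-structure on $\D$ with
\[
\D^{\le0}=\D_N^{\le0}\qquad\text{and}\qquad\D^{\ge1}=\D\cap(\D_N^{\le0})^\perp=\D\cap(\T_N^{\le0})^\perp=\D_N^{\ge1}.
\]
To check the last equality on an object $Z\in\D$, use \eqref{eq:N} with $a$ so large that $\Hom(\T_M^{\le-a},Z)=0$.

For $Z\in\D$, (ST3) and Lemma \ref{lem:basic}(1) give $\Hom(N,\Sigma^iZ)=0$ for $|i|\gg0$, so the $t$-structure is bounded. On its heart, $\Hom(N,-)$ is exact and has values of finite length. It kills no non-zero object, because $\D_N^{\le0}\cap\D_N^{\ge1}=0$. Hence the heart is a length category. Finally, $\D_N^{\le0}$ determines $\T_N^{\le0}$ by Lemma \ref{lem:large}(1), and so it determines $N$ by Proposition \ref{prop:cot}.
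\end{proof}

\section{ST-correspondence via approximations}\label{sec:ST}

In this section we prove that the map of Proposition \ref{prop:inj} is surjective. We fix an algebraic $t$-structure $(\D^{\le0},\D^{\ge0})$ on $\D$, with heart $\HH$ and cohomological functor $H^0\colon\D\to\HH$.

\subsection{Loewy length of length hearts}

The \emph{Loewy length} $\ell(X)$ of an object of a length category is the least length of a filtration of $X$ with semisimple factors. It does not increase on passing to subquotients or to objects of $\add X$, and it is subadditive on short exact sequences. Consequently,
\begin{equation}\label{eq:subadd}
\ell(Y)\le\ell(X)+\ell(Z)\qquad\text{whenever }X\to Y\to Z\text{ is exact.}
\end{equation}

\begin{prop}\label{prop:loewy}
The heart $\HH$ has finitely many simple objects up to isomorphism. If $L$ is their direct sum, then $\HH=(\add L)^{*r}$ for some $r\ge1$.
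\end{prop}

\begin{proof}
We begin with the heart $\HH_M:=\D_M^{\le0}\cap\D_M^{\ge0}$. It is a length category containing $P:=\sigma^{\ge0}M$. On $\HH_M$, the functor $\Hom(P,-)\simeq\Hom(M,-)$ is exact and kills no non-zero object. So right $(\add P)$-approximations in $\HH_M$ are epimorphisms. It follows that every simple object is a quotient of $P$, and that every object has Loewy length at most $\ell(P)$. Hence $\HH_M=(\add S)^{*s}$ for some $s\ge1$, where $S$ is the sum of the finitely many simple objects of $\HH_M$.

Now let $X\in\HH$. For some $m$, depending on $X$, we have
\[
X\in\Sigma^m\HH_M*\cdots*\Sigma^{-m}\HH_M=(\add\Sigma^mS)^{*s}*\cdots*(\add\Sigma^{-m}S)^{*s}.
\]
Apply $H^0$ to the triangles of this decomposition. Since $H^0(X)=X$, inequality \eqref{eq:subadd} in $\HH$ gives
\[
\ell(X)\le s\sum_{i\in\ZZ}\ell\bigl(H^0(\Sigma^iS)\bigr).
\]
The right-hand side does not depend on $X$. It is finite because the $t$-structure is bounded, so that only finitely many $H^0(\Sigma^iS)$ are non-zero. The same exact sequences show that each composition factor of $X$ occurs in one of these finitely many objects. Both assertions follow.
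\end{proof}

\subsection{From algebraic $t$-structures to silting objects}

We can now prove the main result.

\begin{thm}\label{thm:ST}
The assignment $N\mapsto(\D_N^{\le0},\D_N^{\ge0})$ is a bijection from $\silt\C$ to the set of algebraic $t$-structures on $\D$. Consequently, the four sets in Theorem \ref{main:A} are in bijection.
\end{thm}

We extend the aisle $\D^{\le0}$ to $\T$ by setting
\[
\U:=\{X\in\T\mid\Hom(X,\D^{\ge1})=0\}.
\]
This subcategory is closed under extensions, summands and $\Sigma$, and $\U\cap\D=\D^{\le0}$.

\begin{lem}\label{lem:U}
We have $\T_M^{\le-c}\subseteq\U\subseteq\T_M^{\le c}$ for some $c$, and $\U$ is covariantly finite in $\T$.
\end{lem}

\begin{proof}
Choose $c\ge1$ with $L\in\T_M^{\ge-c}\cap\T_M^{\le c}$. The objects of $\D^{\le0}$ are iterated extensions of objects of $\add\Sigma^iL$ with $i\ge0$, and likewise for $\D^{\ge1}$ with $i<0$. Hence
\[
\D^{\le0}\subseteq\T_M^{\le c}\qquad\text{and}\qquad\D^{\ge1}\subseteq\T_M^{\ge1-c}.
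\]
The second inclusion gives $\T_M^{\le-c}\subseteq\U$. We claim that
\begin{equation}\label{eq:U}
\U=\T_M^{\le-c}*\Sigma^{2c-1}\HH*\cdots*\Sigma\HH*\HH.
\end{equation}
All factors lie in $\U$, so their product does. Conversely, let $X\in\U$ and consider the triangle $\sigma^{\le-c}X\to X\to Z$, where $Z=\sigma^{\ge1-c}X$. Since $X$ and $\Sigma\sigma^{\le-c}X$ lie in $\U$, we have $Z\in\U\cap\D=\D^{\le0}$. Since $\D^{\le-2c}\subseteq\T_M^{\le-c}$, we have $\Hom(\D^{\le-2c},Z)=0$, that is, $Z\in\D^{\ge1-2c}$. Thus $Z\in\Sigma^{2c-1}\HH*\cdots*\HH$, which proves \eqref{eq:U}. In particular, $\U\subseteq\T_M^{\le c}$.

By \eqref{eq:U} and Proposition \ref{prop:loewy}, $\U$ is a finite $*$-product of $\T_M^{\le-c}$ and of subcategories $\add\Sigma^iL$. These are covariantly finite in $\T$ by Lemma \ref{lem:basic}(3) and (4). By Lemma \ref{lem:star}, so is $\U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ST}]
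By Proposition \ref{prop:inj}, it suffices to find $N\in\silt\C$ with $\D_N^{\le0}=\D^{\le0}$. Put
\[
\C_{\le0}:=\U\cap\C\qquad\text{and}\qquad\C_{\ge1}:=\C\cap{}^\perp(\C_{\le0}).
\]
By Lemma \ref{lem:U}, $\U$ is large and covariantly finite, so $\C_{\le0}$ is covariantly finite in $\C$ by Lemma \ref{lem:large}(2). Lemma \ref{lem:wak} gives $\C=\C_{\ge1}*\C_{\le0}$. As $\C_{\le0}$ is closed under $\Sigma$, the pair $(\Sigma\C_{\ge1},\C_{\le0})$ is a co-$t$-structure on $\C$.

This co-$t$-structure is bounded. Indeed, let $X\in\C$ and $n\gg0$. Then $\Sigma^nX\in\T_M^{\le-c}\subseteq\U$ by (ST3), and $\Sigma^{-n}X\in{}^\perp(\T_M^{\le c})\subseteq{}^\perp\U$ by Lemma \ref{lem:basic}(1).

Proposition \ref{prop:cot} now provides $N\in\silt\C$ with $\T_N^{\le0}\cap\C=\U\cap\C$. Both $\T_N^{\le0}$ and $\U$ are large, so they coincide by Lemma \ref{lem:large}(1). Intersecting with $\D$ gives $\D_N^{\le0}=\D^{\le0}$.

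The last assertion of the theorem follows by applying Proposition \ref{prop:cot} to $\C$ and Proposition \ref{prop:smc} to $\D$.
\end{proof}

\begin{cor}\label{cor:dg}
For every locally finite non-positive dg $R$-algebra $A$, the four sets in Theorem \ref{main:A} are in bijection for $\C=\per A$ and $\D=\Dfl(A)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:ST} to Example \ref{eg:dg}.
\end{proof}

\begin{rmk}
The finite length condition in (ST1) is essential for Proposition \ref{prop:loewy}. For instance, for a field $k$, the Loewy length of finite-length $k[[x]]$-modules is unbounded. Our argument therefore does not cover the later extension of the correspondence to complete local noetherian base rings in \cite{F26}.
\end{rmk}

In \cite{F23}, the next statement is deduced from the correspondence in the case $\D=\Dfl(A)$. It follows for every ST-pair directly from the bound on Loewy length.

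\begin{cor}
Let $\mathcal R$ be a subset of a simple-minded collection of $\D$. Then the extension closure of $\mathcal R$ is both covariantly and contravariantly finite in $\D$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:smc}, we may assume that $\mathcal R$ consists of simple objects of $\HH$. Its extension closure consists of the objects of $\HH$ with all composition factors in $\mathcal R$. By Proposition \ref{prop:loewy}, this is $(\add L')^{*r}$, where $L'$ is the direct sum of the members of $\mathcal R$. Since $\D$ is Hom-finite, Lemma \ref{lem:star} and its dual apply.
\end{proof}

\end{document}
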